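\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\mathrm{rank}\,}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Hilbert's tenth problem for number fields]{A short proof of the Pasten--Vidaux theorem on Hilbert's tenth problem for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert's tenth problem, Diophantine definitions, $abc$ conjecture}

\begin{abstract}
Pasten and Vidaux proved that $\Z$ is Diophantine in a number field $K$ if the $abc$ conjecture holds over $K$ and some elliptic curve over $\Q$ has the same positive rank over $\Q$ and over $K$. We give a simpler proof, which applies one height inequality twice. It uses no Belyi maps, and it needs $abc$ only with some exponent smaller than $2$.
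\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Matiyasevich}, no algorithm decides whether a polynomial equation has a solution in $\Z$. The same follows for solutions in a number field $K$ once $\Z$ is known to be Diophantine in $K$. For $K=\Q$, undecidability was announced by OpenAI \cite{OpenAI}, and Diophantine definitions of $\Z$ were then given in \cite{Glazer} and by Bhargava and Burungale \cite{BB}; a conditional one is in \cite{KPV}. Pasten and Vidaux \cite{PV} passed from $\Q$ to other number fields, and the purpose of this note is to simplify the proof of their theorem:

\begin{theorem}[Pasten--Vidaux]\label{ThmMain}
Suppose that a number field $K$ has the following two properties:
\begin{itemize}
\item[(i)] the $abc$ conjecture holds over $K$;
\item[(ii)] some elliptic curve $E/\Q$ satisfies $\rk E(K)=\rk E(\Q)>0$.
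\end{itemize}
Then $\Z$ is a Diophantine subset of $K$, and so Hilbert's tenth problem over $K$ is undecidable.
\end{theorem}

As observed in \cite{PV}, quadratic fields satisfy (ii) by a theorem of Zywina \cite{Zywina}.

\begin{corollary}[Quadratic fields]
If the $abc$ conjecture holds over a quadratic field $K$, then $\Z$ is a Diophantine subset of $K$.
\end{corollary}

We keep the plan of \cite{PV}, which is to define $\Q$ in $K$ using rational witnesses supplied by $E$. We also keep its two inputs over $\Q$, both from \cite{BB}: that $\Z$ is Diophantine in $\Q$, and a criterion for square denominators, of which we need only the restricted form in Theorem \ref{ThmBB}.

Our definition is as follows. For a fixed large $d$, we ask that $t\in K$ satisfy weak forms of the congruences
$$
t\equiv \alpha \pmod{t^d-1}\qquad\mbox{and}\qquad t\equiv\beta\pmod{\alpha^d-1}
$$
with rational witnesses $\alpha,\beta$. Under $abc$, a non-zero element that is weakly divisible by $b^d-1$ has much larger height than $b$. If $t$ is irrational, the first congruence therefore makes the height of $\alpha$ much larger than that of $t$. The second, after taking a trace, does the opposite. So the height of $t$ is bounded.

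Several steps of \cite{PV} disappear. There, $abc$ is first upgraded to Vojta's conjecture for a general divisor by means of Belyi maps; here it is applied directly to $b^d$, and any one exponent smaller than $2$ suffices. There, the odd valuations of a polynomial in $t$ are transferred to a rational witness and then followed through the Galois closure of $K$ \cite[Section 6]{PV}; here the primes of the two moduli are never compared, and only primes of $K$ occur. Finally, compactness replaces the computations with formal groups and explicit moduli.

Bhargava and Burungale have since removed hypothesis (ii) \cite[Corollary 1.4]{BB2}. Their argument is considerably longer: it builds a Diophantine model of the Eisenstein integers on an elliptic curve with complex multiplication and uses a constellation theorem for primes in number fields. We use nothing from \cite{BB2} and no lemma of \cite{PV}.

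\section{Heights and simple zeros}

Let $n=[K:\Q]$ and let $h$ be the absolute logarithmic height. For a prime $\pfrak$ of $K$, the valuation $v_\pfrak$ has value group $\Z$, with $v_\pfrak(0)=+\infty$, and $v_\pfrak^+=\max\{0,v_\pfrak\}$. We call $\pfrak$ a \emph{zero} of $w\in K$ if $v_\pfrak(w)>0$, and a \emph{simple zero} if $v_\pfrak(w)=1$. We call $\pfrak$ \emph{good} if the rational prime below it is unramified in $K$; this excludes finitely many primes.

For $w\in K^\times$, the truncated counting function $N(w)$ and its trivial bound are
\begin{equation}\label{EqnN}
N(w):=\frac1n\sum_{v_\pfrak(w)>0}\log {\rm N}\pfrak\ \le\ \frac1n\sum_{\pfrak}v_\pfrak^+(w)\log {\rm N}\pfrak\ \le\ h(w).
\end{equation}
The $abc$ conjecture over $K$ asserts that for every $\epsilon>0$,
\begin{equation}\label{Eqnabc}
(1-\epsilon)h(w)\le N(w)+N(1/w)+N(w-1)+O_{K,\epsilon}(1)\qquad (w\in K,\ w\ne 0,1).
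\end{equation}
We assume \eqref{Eqnabc} for a single $\epsilon$ with $0<\epsilon<1/2$, and we fix an integer $d$ with
$$
(1-2\epsilon)d\ge n+6 .
$$
All implicit constants below depend only on $K$, $\epsilon$ and $d$.

\begin{lemma}[Height bound]\label{LemmaHeight}
Let $a\in K^\times$ and $b\in K$. If every good simple zero of $b^d-1$ is a zero of $a$, then
$$
(n+2)h(b)\le h(a)+O(1).
$$
\end{lemma}

\begin{proof}
Put $u=b^d-1$. We may assume $bu\ne0$, since otherwise $h(b)=0$. By hypothesis, $v_\pfrak(u)+v^+_\pfrak(a)\ge 2$ at every good zero $\pfrak$ of $u$. Summing over these primes and using \eqref{EqnN},
$$
2N(u)\le h(u)+h(a)+O(1)\le d\,h(b)+h(a)+O(1).
$$
Also $N(b^{\pm d})=N(b^{\pm1})\le h(b)$, so \eqref{Eqnabc} with $w=b^d$ gives
$$
2(1-\epsilon)d\,h(b)\le 4h(b)+2N(u)+O(1).
$$
Together these yield $\big((1-2\epsilon)d-4\big)h(b)\le h(a)+O(1)$.
\end{proof}

\section{A divisibility predicate}

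A subset of $K^j$ is \emph{Diophantine} if it is a projection of the set of $K$-solutions of a finite system of polynomial equations. Conditions $w\neq 0$ are allowed, since they can be written as $ww'=1$. We quote two results about the field $\Q$, namely Theorem A and the converse part of Lemma 2.2 in \cite{BB}.

\begin{theorem}[Bhargava--Burungale]\label{ThmBB}\leavevmode
\begin{itemize}
\item[(a)] $\Z$ is Diophantine in $\Q$.
\item[(b)] Let $c\in\Q$ satisfy $0<c<1$ and $v_2(c)\ge3$. Suppose that the denominator of $c$ is a square and that the squarefree integer in $c\,\Q^{\times2}$ is $7$ modulo $8$. Then there are $r,s,z\in\Q$ with
\begin{equation}\label{EqnBB}
(1-c)(r^4-c^2)(s^4-c^2)=z^2.
\end{equation}
\end{itemize}
\end{theorem}

Our substitute for ``$u$ divides $a$'' is a rescaling of \eqref{EqnBB}, read over $K$:
$$
\Phi(u,a):\qquad \exists\, r,s,z\in K,\quad (u-a^2)(r^4-u^2)(s^4-u^2)=uz^2 .
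$$

We give $\Q$ the topology induced by the product topology of $\R\times\prod_p\Q_p$. Thus, a basic neighborhood of $k\in \Q$ consists of the rational numbers that are close to $k$ at each of finitely many places.

\begin{lemma}[Weak divisibility]\label{LemmaPhi}\leavevmode
\begin{itemize}
\item[(a)] If $u,a\in K$ satisfy $\Phi(u,a)$, then every simple zero of $u$ is a zero of $a$.
\item[(b)] If $u\in\Q$ is positive and $v_2(u+1)\ge3$, then $\Phi(u,a)$ holds for all $a$ in a neighborhood of $0$ in $\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $v_\pfrak(u)=1$ and $v_\pfrak(a)\le0$. The three factors on the left of the equation have the finite even valuations $2v_\pfrak(a)$, $\min\{4v_\pfrak(r),2\}$ and $\min\{4v_\pfrak(s),2\}$. But $uz^2$ is $0$ or has odd valuation, a contradiction.

(b) For $a=0$ take $(r,s,z)=(0,0,u^2)$. For $a\ne0$ put $c=a^2/u$. If $a$ is near $0$, then $0<c<1$, $v_2(c)\ge 3$, and $v_p(c)\ge0$ at the finitely many $p$ with $v_p(u)\ne0$. At all other primes $v_p(c)$ is even, so the denominator of $c$ is a square. The squarefree integer in $c\,\Q^{\times 2}=u\,\Q^{\times 2}$ is $7$ modulo $8$, because $u\in -1+8\Z_2$ and squares of $2$-adic units lie in $1+8\Z_2$. Hence \eqref{EqnBB} has a rational solution. Put $w=u/a$, so that $w^4c^2=u^2$. Multiplying \eqref{EqnBB} by $uw^8$ shows that $(wr,ws,w^4z)$ witnesses $\Phi(u,a)$.
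\end{proof}

\section{Elliptic curves}

Let $E$ be as in (ii), given by a Weierstrass equation over $\Q$ with coordinates $x,y$ and identity $O$, and put $\xi=x/y$. By the Mordell--Weil theorem the index $m=[E(K):E(\Q)]$ is finite, and $mE(K)$ is a subgroup of $E(\Q)$ of positive rank. Following \cite{Poonen,PV}, let
$$
\Acal=\{\xi(U)/\xi(V):\ U,V\in mE(K)\mbox{ are affine points with non-zero coordinates}\}.
$$
Then $\Acal\subseteq\Q$. Moreover $\Acal$ is Diophantine in $K$, because multiplication by $m$ is given by rational functions.

\begin{lemma}[Density]\label{LemmaDense}
Every positive integer $k$ lies in the closure of $\Acal$ in $\Q$.
\end{lemma}

\begin{proof}
Let $S$ be a non-empty finite set of places of $\Q$ and let $P\in mE(K)$ have infinite order. In the compact group $\prod_{v\in S}E(\Q_v)$, some subsequence of $P,2P,3P,\dots$ converges. Its consecutive differences $V_j$ are non-torsion points of $mE(K)$ tending to $O$, and so are the $kV_j$. In particular $\xi(kV_j)/\xi(V_j)\in\Acal$ for large $j$.

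The function $\xi$ has a simple zero at $O$, and $[k]$ acts on the tangent space at $O$ as multiplication by $k$ \cite[III.5.3]{AEC}. So the rational function $(\xi\circ[k])/\xi$ is regular at $O$ with value $k$. By continuity, $\xi(kV_j)/\xi(V_j)\to k$ at every $v\in S$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Consider the Diophantine set
$$
X=\left\{t\in K:\ \exists\,\alpha,\beta\in\Acal,\quad \Phi(t^d-1,\,t-\alpha)\ \wedge\ \Phi(\alpha^d-1,\,t-\beta)\right\}.
$$

\emph{Every positive even integer $t$ belongs to $X$.} As $d\ge 3$, Lemma \ref{LemmaPhi}(b) applies to $u=b^d-1$ for every $b$ in the open set $\Omega=\{b\in\Q: b>1,\ v_2(b)\ge1\}$, which contains $t$. By Lemma \ref{LemmaDense} we can choose $\alpha\in\Acal\cap\Omega$ so near $t$ that the first condition holds, and then $\beta\in\Acal$ so near $t$ that the second holds.

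\medskip

\emph{Only finitely many $t\in X$ are irrational.} Take $t\in X\setminus\Q$ with witnesses $\alpha,\beta$. Then $t-\alpha\ne0$, so Lemmas \ref{LemmaPhi}(a) and \ref{LemmaHeight} turn the first condition into
\begin{equation}\label{EqnFirst}
(n+2)h(t)\le h(t-\alpha)+O(1)\le h(t)+h(\alpha)+O(1).
\end{equation}

To use the second condition, write $\Tr$ for the trace from $K$ to $\Q$. Since $\beta$ is rational and $t$ is not,
$$
\delta:=n(t-\beta)-\Tr(t-\beta)=nt-\Tr(t)\ne0 .
$$
Let $\pfrak$ be a good simple zero of $\alpha^d-1$, lying above $p$. As $\alpha^d-1$ is rational and $p$ is unramified, every prime $\qfrak\mid p$ of $K$ is a simple zero of $\alpha^d-1$, hence a zero of $t-\beta$ by Lemma \ref{LemmaPhi}(a). So $(t-\beta)/p$ is integral at all primes above $p$, and its trace is $p$-integral. Thus $\pfrak$ is a zero of both $t-\beta$ and $\Tr(t-\beta)$, and therefore of $\delta$. Lemma \ref{LemmaHeight} now gives
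\begin{equation}\label{EqnSecond}
(n+2)h(\alpha)\le h(\delta)+O(1)\le (n+1)h(t)+O(1),
\end{equation}
where the last step holds because $\Tr(t)$ is a sum of $n$ conjugates of $t$, each of height $h(t)$.

Adding \eqref{EqnFirst} and \eqref{EqnSecond} leaves $(n+1)h(\alpha)\le O(1)$. Then \eqref{EqnFirst} bounds $h(t)$, and $X\setminus\Q$ is finite by Northcott's theorem.

\medskip

\emph{Conclusion.} Let $f\in\Q[T]$ be the product of the minimal polynomials of the elements of $X\setminus\Q$. It has no rational root, so $X\cap\Q=\{t\in X: f(t)\ne0\}$ is Diophantine in $K$. This set contains the positive even integers, so
$$
\Q=\{(t_1-t_2)/t_3:\ t_1,t_2,t_3\in X\cap\Q,\ t_3\ne0\}
$$
is Diophantine in $K$ too. Take the definition of $\Z$ in $\Q$ from Theorem \ref{ThmBB}(a) and require all its variables to lie in $\Q$. This is a Diophantine definition of $\Z$ in $K$, and undecidability over $K$ follows from \cite{DPR,Matiyasevich}.
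\end{proof}

\section{Acknowledgements and use of AI}

The proof owes its framework to Pasten and Vidaux \cite{PV}: two parity conditions with witnesses in $\Acal$, a count of zeros by $abc$, and Northcott's theorem. Predicates that exclude poles of odd order were proposed by Pheidas \cite{Pheidas}. Up to a change of variables, the equation defining $\Phi$ occurs in \cite[Theorem A]{BB}, where it also serves to bound a height in terms of a point on an elliptic curve, and Lemma \ref{LemmaPhi}(a) is the valuation argument of \cite{BB} carried out in $K$. Approximating integers by quotients of coordinates of points goes back to Poonen \cite{Poonen}. The direct application of $abc$ to $b^d-1$ is familiar from Silverman's work on Wieferich primes \cite{Silverman}. Forcing an element into a subfield by a size bound and a congruence is the ``weak vertical method'' used for rings of integers, see \cite{Denef,Shlapentokh}. The contribution of this note is the pair of congruences defining $X$ and the resulting shorter argument.

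This note was written by an AI system.

\end{document}
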